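\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\func}{\mathfrak F}
\newcommand{\dist}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}


\begin{document}

\title[A short proof of the existence of GMM for partitions]{A short proof of the
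existence of minimizing movements for mean curvature flow of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellettini and Kholmatov proved that every bounded partition of $\R^n$ is the
starting point of a generalized minimizing movement for mean curvature flow,
possibly with driving forces, and that such movements are
$\frac1{n+1}$-H\"older continuous in time. We give a short self-contained proof
whose only local construction is to fill a ball with one phase. It yields the
exponent $\frac12$, with a constant that does not involve the number of phases.
It also applies to forces in $L^n_\loc$ and to arbitrary anisotropies and
mobilities.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a partition by mean curvature is a basic model of grain growth.
Junctions are present from the start and the topology changes along the flow, so
that global solutions have to be understood in a weak sense. Multiphase Brakke
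flows \cite{Br} were constructed in \cite{KT,ST}, and distributional solutions
were obtained from the thresholding scheme in \cite{LO}, assuming convergence of
the energies.

Another approach is the implicit time discretization of Almgren, Taylor and Wang
\cite{ATW} and of Luckhaus and Sturzenhecker \cite{LS}, which De Giorgi included
in his theory of minimizing movements \cite{DG93}; see \cite{DS} for recent
progress in the two-phase case. Versions for partitions appear in
\cite{Car,DG96}. Here we are concerned with the existence theorem for partitions
of Bellettini and Kholmatov \cite{BK}, and we adopt their setting.

Let $n\ge2$ and $N\ge1$, and let $\P_b(N+1)$ be the class of partitions
$\cA=(A_1,\ldots,A_{N+1})$ of $\R^n$ into sets of finite perimeter, with
$A_1,\ldots,A_N$ bounded (Definition \ref{def:partition}). It carries the
$L^1$-distance $|\cA\Delta\cC|:=\sum_j|A_j\Delta C_j|$. Given driving forces
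$H_1,\ldots,H_{N+1}:\R^n\to\R$, put
$$
\Per(\cC):=\frac12\sum_{j=1}^{N+1}P(C_j),\quad
\Upsilon(\cC):=\sum_{j=1}^{N+1}\int_{C_j}H_j\,dx,\quad
\sigma(\cC,\cA):=\sum_{j=1}^{N+1}\int_{C_j\Delta A_j}\dist(x,\p A_j)\,dx,
$$
and
$$
\func_H(\cC,\cA;\lambda):=\Per(\cC)+\Upsilon(\cC)+\frac\lambda2\,\sigma(\cC,\cA),
\qquad\lambda\ge1.
$$
We call $\sigma$ the dissipation, and write $\func$ for $\func_H$ when all forces
vanish.

\begin{definition}[\bf Generalized minimizing movement]\label{def:GMM}
A discrete flow from $\cG\in\P_b(N+1)$ is a family $\cL(\lambda,k)$, indexed by
$\lambda\ge1$ and integers $k\ge0$, such that $\cL(\lambda,0)=\cG$ and
$\cL(\lambda,k+1)$ minimizes $\func_H(\cdot,\cL(\lambda,k);\lambda)$ over
$\P_b(N+1)$. The set $GMM(\func_H,\cG)$ consists of the maps
$\cM:[0,+\infty)\to\P_b(N+1)$ such that, for some discrete flow from $\cG$ and
some sequence $\lambda_h\to+\infty$,
$$
|\cL(\lambda_h,[\lambda_ht])\Delta\cM(t)|\to0\qquad\text{for every $t\ge0$.}
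$$
\end{definition}

Throughout the paper we assume that
\begin{equation}\label{hyp}
\begin{cases}
H_1,\ldots,H_{N+1}\in L^n_\loc(\R^n)\ \text{ and }\ H_{N+1}\in L^1(\R^n);\\
\text{$K\subset\R^n$ is compact and convex, and $H_j\ge H_{N+1}$ a.e. outside $K$
for all $j$,}
\end{cases}
\end{equation}
and we set $f:=\max_{i,j}|H_i-H_j|\in L^n_\loc(\R^n)$. We shall prove the
following statement.

\begin{theorem}[\bf Existence of $GMM$]\label{teo:main}
Let $\cG\in\P_b(N+1)$ satisfy $G_1\cup\ldots\cup G_N\subseteq K$, and put
$\kappa:=\Per(\cG)+\int_Kf\,dx$. Then $GMM(\func_H,\cG)\ne\emptyset$, and every
$\cM\in GMM(\func_H,\cG)$ has these properties:
\begin{itemize}
\item[1)] for all $t,t'>0$,
\begin{equation}\label{holder}
|\cM(t)\Delta\cM(t')|\le2\cdot16^n\,\kappa\,|t-t'|^{1/2};
\end{equation}
\item[2)] $M_1(t)\cup\ldots\cup M_N(t)\subseteq K$ for all $t\ge0$;
\item[3)] if $\sum_{j=1}^{N+1}|\overline{G_j}\setminus G_j|=0$, then
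\eqref{holder} holds for all $t,t'\ge0$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{BK}, that is, Theorem 1.2 there together
with its precise forms, Theorems 4.9 and 5.1. Without forces, take for $K$ the
closed convex hull of $G_1\cup\ldots\cup G_N$. With forces, \cite{BK} assumes
$H_j\in L^p_\loc(\R^n)$ for some $p>n$, $H_{N+1}\in L^1(\R^n)$, and
$H_j\ge H_{N+1}$ a.e. outside a ball $B_R(0)$; then take the closed convex hull of
$G_1\cup\ldots\cup G_N\cup B_R(0)$. In both cases \eqref{holder} implies the
estimate of \cite{BK}, which has exponent $\frac1{n+1}$ and concerns $|t-t'|<1$.

The whole difficulty is to control $|\cA\Delta\cC|$ by the dissipation, whose
integrand vanishes on the interfaces. In \cite{BK} this is done by proving upper
and lower volume density estimates for each phase, deducing a lower perimeter
density estimate from the relative isoperimetric inequality, and applying Vitali's
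covering lemma. The lower volume estimate is the laborious one: a phase is removed
from a ball and given to each of its neighbours in turn, and the individual
interfaces have to be tracked. Bellettini, Chambolle and Kholmatov \cite{BCK}
followed the same route for anisotropic energies. They also reached the exponent
$\frac12$ for two phases and, by comparison with two-phase minimizers, for unforced
partitions whose phases share one anisotropy and one mobility.

Our proof never has to redistribute a phase among its neighbours. It uses no lower
density estimate for a phase or for its perimeter, no covering argument and no
$L^\infty$ bound on the displacement. Consider \emph{three} consecutive partitions
$\cA^-,\cA,\cA^+$ of the scheme, a length $\ell\lesssim\lambda^{-1/2}$, and a point
$y\in A_i\cap A_j^+$ with $j\ne i$. The points that are $\ell$-far from $A_i^-$ or
from $A_j$ are paid for by the dissipation of the two steps. Near any other point
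it is cheap to fill a ball with the phase $i$, and this forces the complement of
$A_i$ to occupy a fixed fraction of $B_{2\ell}(y)$. By Fubini's theorem, such
points have total volume $\lesssim\ell\Per(\cA)$.

The separate tools are known. Filling a ball and integrating a differential
inequality is De Giorgi's classical argument. It is used in \cite{LS} and for the
upper volume bound in \cite[Theorem 3.6]{BK}, and a one-sided estimate for balls
contained in a phase of the previous step is \cite[Lemma 6.8]{BK}. The use of
Chebyshev's inequality with a free length $\ell$ comes from \cite{ATW,LS}. Bounding
averaged translations by the perimeter is familiar from the analysis of
thresholding \cite{EO,LO}. The truncation in Proposition \ref{prop:min} is the one
in \cite[Theorem 4.2]{BK}, and the final passage to the limit is standard. What we
add is the three-step estimate (Proposition \ref{prop:three}), which shows that the
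one-sided bound is all that is needed.

Since filling a ball is insensitive to the form of the surface energy, the proof
also covers arbitrary anisotropies and mobilities (Theorem \ref{teo:aniso}). For
three or more phases, the existence result \cite[Theorem 1.2(a)]{BCK} requires the
anisotropies to be close to each other and gives the exponent $\frac1{n+1}$.

Section \ref{sec:notation} lists the facts on sets of finite perimeter that we
quote. Section \ref{sec:partitions} studies a single step of the scheme.
Theorem \ref{teo:main} is proved in Section \ref{sec:GMM}, and the anisotropic
extension in Section \ref{sec:aniso}.

\section{Notation and preliminaries}\label{sec:notation}

We write $B_r(y)$ for an open ball, $|E|$ for the Lebesgue measure, $E^c$ for the
complement and $P(E)$ for the perimeter of $E\subseteq\R^n$; thus $P(E^c)=P(E)$.
We put $\omega_n:=|B_1(0)|$ and $\gamma:=n\omega_n^{1/n}$. The distance from $x$ to
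$E$ is $\dist(x,E)$, with $\dist(x,\emptyset)=+\infty$.

As in \cite{BK}, each component $E$ of a partition is identified with its set of
points of density one. Its measure-theoretic and topological boundaries then
coincide, and are denoted by $\p E$. In particular $\dist(x,\p E)$ equals
$\dist(x,E)$ for $x\notin E$ and $\dist(x,E^c)$ for $x\in E$. Moreover, an open set
that meets $E$ meets it in positive measure.

We use the following standard facts, in which $P(E)<+\infty$.

\begin{itemize}
\item[(P1)] The perimeter is $L^1$-lower semicontinuous, and subsets of a fixed
bounded set with equibounded perimeters form an $L^1$-precompact family
\cite[Chapter 12]{Mag}.
\item[(P2)] If $E$ is bounded, then $P(E)\ge\gamma|E|^{1-1/n}$
\cite[Chapter 14]{Mag}.
\item[(P3)] If $E$ is bounded and $K$ is closed and convex, then
$P(E\cap K)\le P(E)$ (see \cite[p.~152]{Amb}; a proof is recalled in Section
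\ref{sec:aniso}).
\item[(P4)] For fixed $y$, the function $m_E(r):=|E\cap B_r(y)|$ is locally
Lipschitz, and for a.e. $r>0$ one has $m_E'(r)=\cH^{n-1}(E\cap\p B_r(y))$ and
\cite[Theorem 16.3]{Mag}
$$
P(E\setminus B_r(y))+P(E\cap B_r(y))=P(E)+2m_E'(r).
$$
\item[(P5)] For every $z\in\R^n$ one has
$\int_{\R^n}|\chi_E(x+z)-\chi_E(x)|\,dx\le|z|P(E)$ \cite[Remark 3.25]{AFP}.
\end{itemize}

\section{Partitions}\label{sec:partitions}

\subsection{Bounded partitions}

\begin{definition}[\bf Bounded partition]\label{def:partition}
$\P_b(N+1)$ is the set of tuples $\cA=(A_1,\ldots,A_{N+1})$ of possibly empty sets
of finite perimeter such that $\sum_j\chi_{A_j}=1$ a.e. and $A_1,\ldots,A_N$ are
bounded. We write $\cA\in\P_K$ if, in addition,
$A_1\cup\ldots\cup A_N\subseteq K$.
\end{definition}

By our choice of representatives, the components of a partition are pairwise
disjoint. By (P1), the set $\{\cA\in\P_K:\Per(\cA)\le c\}$ is $L^1$-compact for
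every $c$. Two partitions $\cA$ and $\cC$ differ on the set
$$
D(\cC,\cA):=\bigcup_{i\ne j}C_i\cap A_j,
$$
which is contained in $K$ if $\cA,\cC\in\P_K$. Clearly
\begin{equation}\label{force}
|\cC\Delta\cA|=2|D(\cC,\cA)|,\qquad
|\Upsilon(\cC)-\Upsilon(\cA)|\le\int_{D(\cC,\cA)}f\,dx .
\end{equation}

The next lemma contains all that we need to know about $\sigma$.

\begin{lemma}[\bf The dissipation]\label{lem:w}
For each $\cA\in\P_b(N+1)$ there are measurable functions
$w_i:\R^n\to[0,+\infty]$ such that
\begin{equation}\label{w}
\sigma(\cC,\cA)=\sum_{i=1}^{N+1}\int_{C_i}w_i\,dx\quad\forall\,\cC\in\P_b(N+1),
\qquad\dist(\cdot,A_i)\le w_i\le2\,\dist(\cdot,A_i)\quad\text{a.e.}
\end{equation}
In particular, for $\ell>0$ the set
$S_\ell(\cC,\cA):=\bigcup_i\{x\in C_i:\dist(x,A_i)\ge\ell\}$ satisfies
\begin{equation}\label{cheb}
|S_\ell(\cC,\cA)|\le\frac1\ell\,\sigma(\cC,\cA).
\end{equation}
\end{lemma}

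\begin{proof}
Let $w_i:=0$ on $A_i$ and $w_i:=\dist(\cdot,\p A_i)+\dist(\cdot,\p A_j)$ on $A_j$
for $j\ne i$. A point of $C_i\cap A_j$ contributes to $\sigma(\cC,\cA)$ only if
$j\ne i$, and then exactly through the terms with indices $i$ and $j$. This gives
the identity. For $x\in A_j$, $j\ne i$, we have $\dist(x,\p A_i)=\dist(x,A_i)$ and
$\dist(x,\p A_j)=\dist(x,A_j^c)\le\dist(x,A_i)$, which gives the bounds. Finally,
\eqref{cheb} is Chebyshev's inequality.
\end{proof}

\subsection{Minimizers}

\begin{proposition}[\bf Existence of minimizers]\label{prop:min}
If $\cA\in\P_K$ and $\lambda\ge1$, then $\func_H(\cdot,\cA;\lambda)$ attains its
minimum over $\P_b(N+1)$, and all minimizers belong to $\P_K$.
\end{proposition}

\begin{proof}
The functional is finite at $\cA$. Let $\cC\notin\P_K$ be a partition at which it
is finite, and let
$$
\cC':=(C_1\cap K,\ldots,C_N\cap K,C_{N+1}\cup K^c)\in\P_K.
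$$
By (P3), applied to $C_1,\ldots,C_N$ and $C_{N+1}^c$, we have
$\Per(\cC')\le\Per(\cC)$. By \eqref{hyp}, $\Upsilon(\cC')\le\Upsilon(\cC)$. Outside
$K$ we have $w_{N+1}=0$ and $w_j\ge\dist(\cdot,K)>0$ for $j\le N$, so that
$\sigma(\cC',\cA)<\sigma(\cC,\cA)$. It therefore suffices to minimize over $\P_K$.
There $\Upsilon$ is bounded and continuous by \eqref{force}, and
$\sigma(\cdot,\cA)$ is nonnegative and lower semicontinuous by Fatou's lemma. The
direct method and (P1) conclude the proof.
\end{proof}

By the absolute continuity of the integral of $f^n$ on a bounded neighbourhood of
$K$, we can fix $\ell_0>0$ such that
\begin{equation}\label{l0}
\|f\|_{L^n(B_{2\ell_0}(y))}\le\frac\gamma8\qquad\forall y\in K.
\end{equation}

\begin{lemma}[\bf Filling a ball]\label{lem:fill}
Let $\cA^-\in\P_K$, let $\cA$ minimize $\func_H(\cdot,\cA^-;\lambda)$, and let
\begin{equation}\label{ell}
0<\ell\le\min\Big\{\ell_0,\frac1{5\sqrt\lambda}\Big\}.
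\end{equation}
If $y\in K$ and $i\in\{1,\ldots,N+1\}$ satisfy $\dist(y,A_i^-)<\ell$ and
$|B_\ell(y)\setminus A_i|>0$, then
$$
|B_{2\ell}(y)\setminus A_i|\ge16^{-n}|B_{2\ell}(y)|.
$$
\end{lemma}

\begin{proof}
Write $B_r:=B_r(y)$ and $m=m(r):=|B_r\setminus A_i|$. For $r\in(\ell,2\ell)$ define
a competitor $\cC$ by $C_i:=A_i\cup B_r$ and $C_j:=A_j\setminus B_r$ for $j\ne i$.
We compare the three terms of $\func_H$ at $\cC$ and at $\cA$.

Put $E_i:=A_i^c$ and $E_j:=A_j$ for $j\ne i$. Then $P(A_j)=P(E_j)$ and
$P(C_j)=P(E_j\setminus B_r)$ for every $j$, while $m_{E_i}=m$ and
$\sum_jm_{E_j}=2m$. By (P4), and by (P2) applied to $E_i\cap B_r$, for a.e. $r$
\begin{equation}\label{a}
\Per(\cC)-\Per(\cA)=2m'-\frac12\sum_jP(E_j\cap B_r)\le2m'-\frac\gamma2\,m^{1-1/n}.
\end{equation}
By \eqref{force}, H\"older's inequality and \eqref{l0},
\begin{equation}\label{b}
\Upsilon(\cC)-\Upsilon(\cA)\le\int_{B_r\setminus A_i}f\,dx\le\frac\gamma8\,m^{1-1/n}.
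\end{equation}
The functions $w_j$ associated with $\cA^-$ are nonnegative, and
$w_i\le2\,\dist(\cdot,A_i^-)\le6\ell$ a.e. in $B_{2\ell}$. Since
$m^{1/n}\le2\ell\omega_n^{1/n}\le\gamma\ell$ and $\lambda\ell^2\le\frac1{25}$,
\begin{equation}\label{c}
\frac\lambda2\big(\sigma(\cC,\cA^-)-\sigma(\cA,\cA^-)\big)\le3\lambda\ell\,m
\le\frac\gamma8\,m^{1-1/n}.
\end{equation}
By minimality, the left-hand sides of \eqref{a}--\eqref{c} have a nonnegative sum.
Hence $m'\ge\frac\gamma8\,m^{1-1/n}$ a.e. in $(\ell,2\ell)$. As $m\ge m(\ell)>0$ in
this interval, we get $(m^{1/n})'\ge\omega_n^{1/n}/8$, and therefore
$m(2\ell)\ge\omega_n(\ell/8)^n=16^{-n}|B_{2\ell}|$.
\end{proof}

\section{Existence of $GMM$}\label{sec:GMM}

\begin{proposition}[\bf Three-step estimate]\label{prop:three}
Let $\cA^-,\cA^+\in\P_K$, let $\cA$ minimize $\func_H(\cdot,\cA^-;\lambda)$, and let
$\ell$ satisfy \eqref{ell}. Then
\begin{equation}\label{three}
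|\cA^+\Delta\cA|\le8\cdot16^n\,\ell\Per(\cA)
+\frac2\ell\big(\sigma(\cA,\cA^-)+\sigma(\cA^+,\cA)\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $v:=|B_{2\ell}(0)|$ and
$Z_i:=\{y\in A_i:|B_{2\ell}(y)\setminus A_i|\ge16^{-n}v\}$. By Fubini's theorem and
(P5),
$$
16^{-n}v\,|Z_i|\le\int_{A_i}|B_{2\ell}(y)\setminus A_i|\,dy
=\int_{B_{2\ell}(0)}|\{y\in A_i:y+z\notin A_i\}|\,dz\le2\ell\,v\,P(A_i).
$$
Thus $\sum_i|Z_i|\le4\cdot16^n\,\ell\Per(\cA)$. In view of \eqref{force} and
\eqref{cheb}, it remains to check that
$$
D(\cA^+,\cA)\subseteq S_\ell(\cA,\cA^-)\cup S_\ell(\cA^+,\cA)\cup\bigcup_iZ_i.
$$
Let $y\in A_i\cap A_j^+$, $j\ne i$, belong to neither of the two sets $S_\ell$. Then
$\dist(y,A_i^-)<\ell$ and $\dist(y,A_j)<\ell$. The second inequality gives
$|B_\ell(y)\setminus A_i|\ge|B_\ell(y)\cap A_j|>0$. Also $y\in K$, because
$\cA,\cA^+\in\P_K$. Hence $y\in Z_i$ by Lemma \ref{lem:fill}.
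\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:min}, discrete flows from $\cG$ exist and remain in
$\P_K$. Take any of them, and abbreviate $\cL_k:=\cL(\lambda,k)$ and
$\sigma_k:=\sigma(\cL_k,\cL_{k-1})$.

{\it Step 1: the discrete estimate.} Adding up the inequalities
$\func_H(\cL_k,\cL_{k-1};\lambda)\le\func_H(\cL_{k-1},\cL_{k-1};\lambda)$ and using
\eqref{force}, we find
\begin{equation}\label{energy}
\Per(\cL_q)+\frac\lambda2\sum_{k=1}^q\sigma_k
\le\Per(\cG)+\Upsilon(\cG)-\Upsilon(\cL_q)\le\kappa\qquad\forall q\ge0.
\end{equation}
Let $\lambda\ge\max\{1,\ell_0^{-2}\}$ and $1\le p<q$. The length
$\ell:=\frac15(\lambda(q-p))^{-1/2}$ satisfies \eqref{ell}. Apply \eqref{three} to
the triples $(\cL_{k-1},\cL_k,\cL_{k+1})$ with $p\le k<q$ and sum. By
\eqref{energy},
\begin{equation}\label{discrete}
|\cL_q\Delta\cL_p|\le8\cdot16^n\kappa\,\ell\,(q-p)+\frac{8\kappa}{\lambda\ell}
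=\Big(\frac85\,16^n+40\Big)\kappa\sqrt{\frac{q-p}\lambda}
\le2\cdot16^n\kappa\sqrt{\frac{q-p}\lambda}.
\end{equation}
Consequently,
\begin{equation}\label{equi}
\limsup_{\lambda\to+\infty}|\cL(\lambda,[\lambda t])\Delta\cL(\lambda,[\lambda t'])|
\le2\cdot16^n\kappa\,|t-t'|^{1/2}\qquad\forall t,t'>0.
\end{equation}

{\it Step 2: passage to the limit.} All the partitions $\cL(\lambda,k)$ lie in the
compact set $\{\cA\in\P_K:\Per(\cA)\le\kappa\}$. A diagonal argument gives
$\lambda_h\to+\infty$ such that $\cL(\lambda_h,[\lambda_ht])$ converges for every
rational $t>0$. By \eqref{equi} this sequence is Cauchy, hence convergent, for
every $t>0$, and for $t=0$ it is constant. So $GMM(\func_H,\cG)\ne\emptyset$. Since
the discrete flow was arbitrary, every $\cM\in GMM(\func_H,\cG)$ satisfies 1) by
\eqref{equi}, and 2) because $\P_K$ is closed.

{\it Step 3: the initial time.} For every $\ell>0$, \eqref{force}, \eqref{cheb} and
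\eqref{energy} give
$$
\frac12|\cL_1\Delta\cG|\le\frac{2\kappa}{\lambda\ell}
+\sum_{i=1}^{N+1}|\{x\in K\setminus G_i:\dist(x,G_i)<\ell\}|.
$$
As $\ell\to0^+$, the sets in the sum decrease to subsets of
$\overline{G_i}\setminus G_i$. Under the assumption in 3), letting first
$\lambda\to+\infty$ and then $\ell\to0^+$, we obtain
$|\cL(\lambda,1)\Delta\cG|\to0$. Together with \eqref{discrete} for $p=1$ and
$q=[\lambda t]$, this proves \eqref{holder} for $t'=0$.
\end{proof}

\section{Existence of $GMM$ in the presence of anisotropies and mobilities}
\label{sec:aniso}

Let $\phi_j,\psi_j$, $j=1,\ldots,N+1$, be norms on $\R^n$, and choose $\theta\ge1$
such that all of them lie between $\theta^{-1}|\cdot|$ and $\theta|\cdot|$. For a
norm $\phi$ let $P_\phi(E):=\int_{\p^*E}\phi(\nu_E)\,d\cH^{n-1}$, where $\p^*E$ is
the reduced boundary and $\nu_E$ is the outer normal, and let $\dist_\phi$ be the
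distance induced by $\phi$. In the definitions of $\func_H$ and $\kappa$, replace
$\Per$ and $\sigma$ by
$$
\Per_\Phi(\cC):=\frac12\sum_{j=1}^{N+1}P_{\phi_j}(C_j),\qquad
\sigma_\Psi(\cC,\cA):=\sum_{j=1}^{N+1}\int_{C_j\Delta A_j}\dist_{\psi_j}(x,\p A_j)\,dx.
$$
Up to a rescaling of the norms, this is the functional studied in \cite{BCK}.

\begin{theorem}[\bf Arbitrary anisotropies and mobilities]\label{teo:aniso}
Theorem \ref{teo:main} holds for this functional, with $16\theta^2$ in place of
$16$ in \eqref{holder}.
\end{theorem}

\begin{proof}
We go through the changes. Each $P_\phi$ is lower semicontinuous
\cite[Chapter 20]{Mag} and comparable to $P$, and $P_\phi(E^c)=P_\phi(E)$.

To obtain (P3) for $P_\phi$, let $E$ be bounded and let $\Pi$ be a closed half-space
with outer normal $e$. If $\cH^{n-1}(\p^*E\cap\p\Pi)=0$, the divergence theorem in
$E\setminus\Pi$ and Jensen's inequality yield
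$$
\phi(e)\,\cH^{n-1}(E\cap\p\Pi)
=\phi\Big(\int_{\p^*E\setminus\Pi}\nu_E\,d\cH^{n-1}\Big)
\le\int_{\p^*E\setminus\Pi}\phi(\nu_E)\,d\cH^{n-1},
$$
that is, $P_\phi(E\cap\Pi)\le P_\phi(E)$. This covers all but countably many of the
half-spaces with normal $e$, hence all of them by lower semicontinuity. Since $K$
is a countable intersection of closed half-spaces, iteration and lower
semicontinuity give $P_\phi(E\cap K)\le P_\phi(E)$.

In Lemma \ref{lem:w} we use $\dist_{\psi_i}$ and $\dist_{\psi_j}$ to define $w_i$.
The bounds become
$\theta^{-1}\dist(\cdot,A_i)\le w_i\le2\theta\,\dist(\cdot,A_i)$, and the right-hand
side of \eqref{cheb} is multiplied by $\theta$. The proof of Proposition
\ref{prop:min} is unchanged.

The description of the reduced boundaries of $E\setminus B_r$ and $E\cap B_r$ in
\cite[Theorem 16.3]{Mag} shows that, for a.e. $r$,
$$
P_{\phi_j}(E\setminus B_r)+P_{\phi_j}(E\cap B_r)\le P_{\phi_j}(E)+2\theta\,m_E'(r).
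$$
Hence the bound in \eqref{a} becomes $2\theta m'-\frac\gamma{2\theta}m^{1-1/n}$.
Replace $\frac\gamma8$ by $\frac\gamma{8\theta}$ in \eqref{l0}, and $5$ by $5\theta$
in \eqref{ell}. Then \eqref{b} and \eqref{c} hold with the final bound
$\frac\gamma{8\theta}m^{1-1/n}$, and Lemma \ref{lem:fill} holds with
$(16\theta^2)^{-n}$ in place of $16^{-n}$. Since $\Per\le\theta\Per_\Phi$, estimate
\eqref{three} turns into
$$
|\cA^+\Delta\cA|\le8\theta(16\theta^2)^n\,\ell\Per_\Phi(\cA)
+\frac{2\theta}\ell\big(\sigma_\Psi(\cA,\cA^-)+\sigma_\Psi(\cA^+,\cA)\big).
$$
The choice $\ell:=\frac1{5\theta}(\lambda(q-p))^{-1/2}$ now gives \eqref{discrete}
with the constant $\frac85(16\theta^2)^n+40\theta^2\le2(16\theta^2)^n$. Steps 2 and
3 go through as before.
\end{proof}

\end{document}
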